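\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{constr}[thm]{Construction}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand\T{\mathbb T}
\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}
\newcommand\C{\mathbb C}
\newcommand\MB{\mathbf{MB}}
\newcommand\MU{\mathbf{MU}}
\newcommand\MS{\mathbf{MString}}
\newcommand\cP{\mathcal P}
\newcommand\cX{\mathcal X}
\newcommand\fm{\mathfrak m}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\map}{map}

\title[Completion theorems and the Witten genus]{The completion and local cohomology theorems for bordism theories and the Witten genus}
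\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the equivariant bordism theories of simply connected multiplicative tangential structures which agree with $BO$ in high degrees. Up to inverting finitely many primes, we determine which of them satisfy the completion and local cohomology theorems for all compact Lie groups: the theorems fail exactly when $w_2$ vanishes and $p_1$ is torsion. For string bordism we identify the defect rationally with the universal Weierstrass cubic. In every case the theorems hold integrally once the augmentation ideal is graded by representations.
\end{abstract}
\maketitle
\tableofcontents

\section{Overview}

\subsection{Introduction}

Atiyah and Segal proved that the $K$-theory of $BG$ is the completion of the equivariant coefficient ring at its augmentation ideal $J_G$ \cite{AS}, and it has been asked ever since which cohomology theories behave in the same way. Stable cohomotopy does so for finite groups \cite{Ca}. For complex bordism, Greenlees and May proved a derived completion theorem, together with the stronger local cohomology theorem, for finite extensions of tori \cite{GM}. La Vecchia extended their result to all compact Lie groups \cite{LV}, and Schwede reorganized the proof around equivariant Chern classes \cite{Sc}.

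These arguments for $\MU$ have one source of elements of $J_G$, the Euler classes of representations, and so they need Thom isomorphisms. That source disappears as soon as a tangential structure kills a component of the Pontryagin character, because then no nontrivial representation of the circle admits the structure. One might expect the theorems to disappear too. We show that, apart from finitely many primes, only the first Pontryagin class has this effect.

We call an infinite loop map $B\to BO$ \emph{admissible} if $B$ is simply connected with finitely generated homotopy groups, and $\pi_iB\to\pi_iBO$ is an isomorphism for large $i$. Examples are $BSO$, $BSpin$, $BString$ and the higher connective covers of $BO$. So is the fibre of any infinite loop map from $BSpin$ to a finite product of spaces $K(\Z,4i)$, $i\geq1$. We write $\MB$ for the associated homotopical equivariant bordism theory (Section~\ref{bordism}).

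\begin{thm}\label{main}
Let $B$ be admissible.
\begin{enumerate}
\item If $w_2=0$ and $p_1$ is torsion in the cohomology of $B$, then the completion and local cohomology theorems for $\MB$ fail for every compact Lie group of positive dimension, even after inverting any set of primes.
\item Otherwise there is an integer $d\geq1$, depending only on $B$, such that both theorems hold for $\MB[1/d]$ and every compact Lie group. We may take $d=1$ if $w_2\neq0$, or if $B\to BO$ is surjective on rational homotopy groups.
\item For every $B$, both theorems hold integrally for all finite groups. They hold integrally for all compact Lie groups if $J_G$ is replaced by the $RO(G)$-graded augmentation ideal.
\end{enumerate}
\end{thm}

The conditions in (1) are those which make the Witten genus an integral modular form, and its rigidity is the cause of the failure. By (2), away from finitely many primes there is no other obstruction. We do not know whether $d=1$ is always possible in (2).

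For string bordism the failure can be computed. If the local cohomology theorem held for the circle $\T$, then $J_\T$ would generate the unit ideal of the geometric fixed point ring. Instead we find the following, where $\psi_w$ is the $w$-th division polynomial of the cubic $Y^2=4X^3-g_2X-g_3$ and the equation is used to eliminate $g_3$.

\begin{thm}\label{cubic}
There is an isomorphism of rings
\[
(\Phi^\T_*\MS\otimes\Q)/(J_\T)\;\cong\;\Q[g_2,X,Y][\psi_2^{-1},\psi_3^{-1},\dots].
\]
\end{thm}

The right hand side classifies Weierstrass cubics with a smooth point of infinite order. Thus the universal cubic curve is recovered from a bordism theory and its augmentation ideal, with no choice of genus.

Part (3) of Theorem~\ref{main} is a case of Theorem~\ref{graded}, which applies to a ring $G$-spectrum with very few Thom classes and uses no global structure. That theorem contains the result of \cite{LV} (Corollary~\ref{classical}).

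Several ideas below have antecedents. Sufficiently large ideals and the use of norms come from \cite{GM}. The transfers in Section~\ref{RO} are modelled on the Chern classes of \cite{Sc}. Our equivariant structures are defined as in Ando--Greenlees \cite{AG}, who orient the rational circle-equivariant elliptic cohomology of \cite{Gr}. Section~\ref{rigidity} adapts Liu's proof \cite{Li} of the rigidity theorems (see also \cite{BT}) to homotopical bordism. The relation between the Cayley plane and the Witten genus is due to Dessai \cite{De} and McTague \cite{Mc}, and the recurrence in the proof of Theorem~\ref{cubic} is that of Ward's elliptic divisibility sequences \cite{Wa}.

\subsection{Organization}
Section~\ref{prel} fixes notation and Section~\ref{statement} formulates the two theorems. Section~\ref{RO} proves their $RO(G)$-graded form. Section~\ref{circle} reduces the integer-graded form, for all groups at once, to the existence of one class in circle-equivariant cobordism. Section~\ref{rigidity} gives the obstruction to this class. In Section~\ref{final} we construct the class when the obstruction is absent, and we prove Theorems~\ref{main} and~\ref{cubic}.

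\section{Notations, Conventions and Facts}\label{prel}

\subsection{Groups}
Throughout, $G$ is a compact Lie group with maximal torus $T$, normalizer $N=N_G(T)$ and Weyl group $W=N/T$. Subgroups are closed. The manifold $G/N$ is connected and has Euler characteristic $1$.

For a complex virtual representation $\beta$ of a group $K$, we write $\ch_j(\beta)\in H^{2j}(BK;\Q)$ for the components of its Chern character. If $T\leq K\leq N$, they are detected by restriction to $T$. The tautological representation of $\T$ is $L$, and $z=c_1(L)$. In formulas for complex representations, $1$ denotes the trivial line.

\subsection{Spectra}
A \emph{ring $G$-spectrum} is a commutative algebra $R$ in the $\infty$-category of genuine $G$-spectra; no norms are assumed. We put $\pi^G_\alpha R=[S^\alpha,R]^G$ for a virtual representation $\alpha$, and $R^k_G=\pi^G_{-k}R$. Identifications of representation spheres are ambiguous by units, which will never matter. The \emph{underlying class} of an element is its restriction to the trivial group. The augmentation ideal $J_G\subset R_G^*$ consists of the integer-graded elements with underlying class zero.

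We write $\Phi^H_*R$ for the homotopy ring of the geometric fixed points, and $a_V\in\pi^G_{-V}\mathbb S$ for the inclusion $S^0\to S^V$. Thus $\Phi^Ha_V$ is $1$ if $V^H=0$, and $0$ otherwise. The functors $\Phi^H$ are symmetric monoidal, preserve colimits and jointly detect equivalences. If $K\leq G$ has finite index, then
\begin{equation}\label{cosets}
\Phi^H\tr_K^G(x)=\sum_{gK\in(G/K)^H}\Phi^H({}^gx).
\end{equation}
See \cite{LMS} for these matters.

For $T\leq K\leq N$ we also use the norm functor from $T$-spectra to $K$-spectra, but only on Thom spectra. It takes $S^\beta$ to $S^{\Ind\beta}$, and more generally $X^\xi$ to the Thom spectrum of the induced bundle $\Ind\xi$ over $\map_T(K,X)$. Restricted to $T$, the norm of a map is the smash product of its conjugates.

\subsection{Bordism theories}\label{bordism}
Let $B\to BO$ be admissible, coming from a map of connective spectra $b\to bo$. Its cofibre $c$ has finitely generated homotopy groups, and we fix $n\geq1$ such that $\pi_ic=0$ for $i>2n$.

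Let $\xi$ be a virtual real $G$-bundle of rank $r$ over $X$. A \emph{$B$-structure} on $\xi$ is a lift to $B$ of the map $X_{hG}\to BO$ classifying $\xi-r$. One exists exactly when the image
\[
o(\xi)\in c^0(X_{hG})
\]
of the classifying map vanishes. Bundles of rank zero with $B$-structure are classified by the grouplike $E_\infty$-monoid in $G$-spaces
\[
B_G=B_GO\times_{\map(EG,BO)}\map(EG,B).
\]
We let $\MB_G$ be its Thom spectrum. The equivariant Thom spectrum functor is symmetric monoidal, preserves colimits and commutes with restriction along homomorphisms \cite{BL}. So $\MB_G$ is a ring $G$-spectrum which restricts to $\MB_K$ on subgroups, and classes can be pulled back along homomorphisms. Its underlying spectrum is connective with $\pi_0=\Z$, and it maps to Borel cohomology with integer coefficients. We also have the following.
\begin{enumerate}[label=(B\arabic*)]
\item A $B$-structure on $\xi$ gives a Thom class $X^\xi\to\Sigma^r\MB_G$. If $X$ is a point, this class is a unit.
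\item Every element of $\pi^G_\alpha\MB$ is represented by a \emph{cycle}: a stable $G$-map $S^\alpha\to X^\xi$, where $X$ is a finite $G$-complex and $\xi$ has rank zero and a $B$-structure.
\end{enumerate}

Let $\cP$ be the set of $j$ for which $\pi_{2j}bo\to\pi_{2j}c$ is rationally nonzero. It consists of even integers between $2$ and $n$, and $2\in\cP$ exactly when $p_1$ is torsion in $H^4(B)$. For finite $X$ the group $c^0(X_{hG})$ is finitely generated, which gives:
\begin{enumerate}[label=(B3)]
\item If $\xi$ is complex and $X$ is finite, then $o(\xi)$ is torsion if and only if $\ch_j(\xi)=0$ in $H^{2j}(X_{hG};\Q)$ for all $j\in\cP$.
\end{enumerate}

\section{Classical Statement}\label{statement}

This section follows \cite{GM}, except that we allow elements in representation degrees.

\begin{constr}
Let $R$ be a ring $G$-spectrum, and let $\cX$ be a finite set of homogeneous elements of $\pi^G_\star R$ with underlying class zero. For an $R$-module $M$ we set
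\[
\Gamma_\cX R=\bigwedge_{x\in\cX}\mathrm{fib}(R\to R[1/x]),\quad
\Gamma_\cX M=\Gamma_\cX R\wedge_RM,\quad
M^\wedge_\cX=\map_R(\Gamma_\cX R,M),
\]
where the first smash product is also over $R$. The map $\Gamma_\cX R\to R$ is an underlying equivalence. Hence $EG_+\wedge R\to R$ lifts uniquely to a map
\[
\kappa\colon EG_+\wedge R\to\Gamma_\cX R.
\]
\end{constr}

\begin{defn}
The \emph{local cohomology theorem} holds for $R$ and $G$ if $\kappa$ is an equivalence for some finite $\cX\subset J_G$. The \emph{completion theorem} holds if, for some finite $\cX\subset J_G$, the induced map $M^\wedge_\cX\to\map(EG_+,M)$ is an equivalence for every $R$-module $M$. The \emph{$RO(G)$-graded} theorems allow the elements of $\cX$ to have arbitrary degrees.
\end{defn}

The first theorem implies the second. As in \cite{GM}, it yields spectral sequences
\[
H^*_\cX(M^G_\star(X))\Rightarrow M^G_\star(EG_+\wedge X),\qquad
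H_*^\cX(M_G^\star(X))\Rightarrow M_G^\star(EG_+\wedge X).
\]

\begin{defn}
A set $\cX$ as above is \emph{sufficiently large} if, for every subgroup $H\neq1$, the elements $\Phi^Hx$ with $x\in\cX$ generate the unit ideal of $\Phi^H_*R$.
\end{defn}

\begin{lem}\label{large}
If $\cX$ is sufficiently large, then $\kappa$ is an equivalence.
\end{lem}

\begin{proof}
For $H\neq1$, each element of $\pi_*\Phi^H\Gamma_\cX R$ is killed by a power of every $\Phi^Hx$, so it is zero. Thus $\kappa$ is an equivalence on all geometric fixed points.
\end{proof}

\section{The Theorems in Representation Degrees}\label{RO}

We first reduce to the normalizer. This step needs no hypothesis on $R$.

\begin{prop}\label{normalizer}
Let $R$ be a ring $G$-spectrum. Suppose that $N$ has a sufficiently large set $\cX$ whose degrees are restricted from $G$. Then, for large $m$, the elements
\[
1-\tr_N^G(1)\qquad\text{and}\qquad\tr_N^G(x_1\cdots x_i)\quad(1\leq i\leq m,\ x_j\in\cX)
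\]
form a sufficiently large set for $G$.
\end{prop}

\begin{proof}
Put $X=G/N$. Since $X$ is connected with Euler characteristic $1$, the transfer preserves underlying classes. So the listed elements have underlying class zero.

We can embed $X$ as an orbit in a real representation, where it is a real algebraic set. Each $X^H$ is a linear section of this set. By \cite{Mi}, the number of components of $X^H$ is therefore at most a constant $m_0$ independent of $H$. Take $m\geq m_0(\dim X+1)$.

Fix $H\neq1$ and put $A=\Phi^H_*R$. A class $x\in\pi^N_\alpha R$ is a $G$-map $X_+\wedge S^\alpha\to R$, so it determines $\bar x\in(\Phi^HR)^*(X^H)$. The transfer is induced by a stable $G$-map $S^0\to X_+$. The geometric fixed points of that map give an $A$-linear map
\[
\tau\colon(\Phi^HR)^*(X^H)\to A,\qquad\tau(\bar x)=\Phi^H\tr_N^G(x).
\]

Suppose that a homogeneous prime $\mathfrak p\subset A$ contains the images of all the listed elements. The value of $\bar x$ at $gN\in X^H$ is $\Phi^H({}^gx)$, and these values generate the unit ideal as $x$ runs through $\cX$. For each component $Y$ of $X^H$, choose $x_Y\in\cX$ whose value $\lambda_Y$ at a point of $Y$ is not in $\mathfrak p$. A class which vanishes at a point of $Y$ has vanishing $(\dim X+1)$-st power on $Y$. Hence
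\[
\prod_Y(\bar x_Y-\lambda_Y)^{\dim X+1}=0.
\]
Expanding and applying $\tau$ shows that $\tau(1)\prod_Y\lambda_Y^{\dim X+1}\in\mathfrak p$, so $\tau(1)\in\mathfrak p$. This also holds if $X^H$ is empty. But $1-\tau(1)\in\mathfrak p$, a contradiction.
\end{proof}

\begin{defn}
A ring $G$-spectrum $R$ is \emph{$n$-orientable} if the following holds for every $K\leq G$. Whenever a complex virtual representation $\beta$ of $K$ has $\ch_j(\beta)=0$ for $0\leq j\leq n$, there is a unit in $\pi^K_{D\beta}R$ for some $D\geq1$.
\end{defn}

By (B1) and (B3), the spectrum $\MB_G$ is $n$-orientable.

\begin{thm}\label{graded}
Let $G$ be a compact Lie group and let $R$ be $n$-orientable for some $n$. Then $R$ has a sufficiently large set whose degrees are complex virtual representations, and are integers if $G$ is finite. In particular the $RO(G)$-graded local cohomology and completion theorems hold.
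\end{thm}

\begin{proof}
We may assume $n\geq1$. By Proposition~\ref{normalizer}, it suffices to find a sufficiently large set for $N$ whose degrees are restricted from $G$.

\emph{Subgroups not contained in $T$.} Let $U$ be the complex regular representation of $W$. For each nontrivial subgroup $\bar H\leq W$, put $P=(U^{\bar H})^\perp\neq0$ and let $K\leq N$ be the stabilizer of $P$. Since $T$ acts trivially on $P$, the Chern character of $P-\dim P$ vanishes. So there are $D\geq1$ and a unit $u$ such that $a_P^Du$ has integer degree. Consider
\[
\tr_K^N(a_P^Du),
\]
whose underlying class is zero. Let $H\leq N$ have image $\bar H$. In \eqref{cosets}, the term of $gK$ vanishes unless $(gP)^H=0$. In that case $gP\subset P$, so $gP=P$. Only one term survives, and it is a unit.

\emph{Nontrivial subgroups of $T$.} For $v\geq1$, the $v$-th power map $S^L\to S^{L^v}$ defines $y_v\in\pi^\T_{L-L^v}\mathbb S$. Fix a prime $\ell$. By the Vandermonde determinant, the vectors $(\ell^{ij}-1)_{1\leq j\leq n}$ for $1\leq i\leq n$ form a basis of $\Q^n$. Hence there are integers $D\geq1$ and $r_i,r_i'\geq0$ such that
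\begin{equation}\label{vandermonde}
\ch_j\Big(\sum_i(r_i-r_i')(L^{\ell^i}-L)\Big)=\ch_j\big(D(L-1)\big)\qquad(0\leq j\leq n).
\end{equation}
Put $y=\prod_iy_{\ell^i}^{r_i}$ and $x=a_L^D\prod_iy_{\ell^i}^{r_i'}$.

Choose a faithful complex representation $V$ of $G$. Let $\Xi$ be its set of weights, with multiplicities $m_\chi$. For a nonempty subset $\Theta\subset\Xi$, define
\[
h_\Theta=\prod_{\chi\in\Theta}(\chi^*x)^{m_\chi}\prod_{\chi\notin\Theta}(\chi^*y)^{m_\chi}\in\pi^T_\beta\mathbb S.
\]
By \eqref{vandermonde}, the degree $\beta$ has the same $\ch_0,\dots,\ch_n$ as the restriction of the virtual $G$-representation
\[
\alpha=-\sum_ir_i(\Psi^{\ell^i}V-V)-D\sum_{\chi\in\Theta}m_\chi,
\]
where $\Psi^v$ is the Adams operation. Let $K\leq N$ be the stabilizer of $\Theta$. Then $\ch_0,\dots,\ch_n$ vanish on $\Ind_T^K\beta-|K:T|\alpha$. So some power of the norm of $h_\Theta$ to $K$, multiplied by a unit of $\pi^K_\star R$, has degree a multiple of $\alpha$. Let $x_{\Theta,\ell}$ be the transfer of this product to $N$. Its underlying class is zero.

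Now let $1\neq H\leq T$, and let $\Theta$ be the set of weights which are nontrivial on $H$. If $g\Theta\neq\Theta$, then $g\Theta$ contains a weight which is trivial on $H$, so $\Phi^Hh_{g\Theta}=0$. By \eqref{cosets}, $\Phi^Hx_{\Theta,\ell}$ is a unit times a power of $\Phi^Hh_\Theta$.

The class $\Phi^H(\chi^*y_v)$ equals $v$ if $\chi|_H$ is trivial, and equals $1$ if $\chi^v|_H$ is nontrivial. So $\Phi^Hh_\Theta$ is a power of $\ell$, up to sign, unless $\chi|_H$ has $\ell$-power order for some $\chi\in\Theta$. This excludes at most $|\Xi|$ primes. We let $\ell$ run through a fixed set of $|\Xi|+2$ primes. Then two of the elements $\Phi^Hx_{\Theta,\ell}$ are unit multiples of coprime integers, and so generate the unit ideal.
\end{proof}

\begin{cor}\label{classical}
Suppose that every representation of every subgroup of $G$ has a positive multiple with an invertible Thom class in $R$. Then the integer-graded local cohomology and completion theorems hold for $R$ and $G$.
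\end{cor}

\begin{proof}
The ring $R$ is $0$-orientable, and a power of each element given by Theorem~\ref{graded} is a unit multiple of an element of $J_G$.
\end{proof}

Four times any real representation is quaternionic. So the corollary covers $\mathbf{MO}$, $\mathbf{MSO}$, $\mathbf{MSpin}$, $\MU$, $\mathbf{MSU}$ and $\mathbf{MSp}$.

\section{Reduction to the Circle}\label{circle}

Fix an admissible $B$ and a subring $\Lambda\subset\Q$, and put $R=\MB\otimes\Lambda$.

\begin{defn}
Let $x\in\pi^\T_\alpha R$ with $-\alpha=\sum_{w\in\Z}n_wL^w$. The \emph{codimension} of $x$ is $k=\sum n_w$, and its \emph{level} is the vector
\[
\Big(\sum_wn_ww^j\Big)_{j\in\cP}\in\Z^\cP.
\]
For $k\geq0$, its \emph{characteristic number} $\langle x\rangle\in\Lambda$ is defined by requiring that $x$ map to $\langle x\rangle z^k$ in $\tilde H^0_\T(S^\alpha;\Lambda)\cong H^{2k}(B\T;\Lambda)$.
\end{defn}

Under products, codimensions and levels add, while characteristic numbers multiply. In codimension zero, $\langle x\rangle$ is the underlying class. We have two basic examples:
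\[
\begin{array}{c|ccc}
&\text{codimension}&\text{level}&\text{characteristic number}\\\hline
a_{L^w}&1&(w^j)&w\\
y_w&0&(w^j-1)&w
\end{array}
\]
By (B1) and (B3), if two degrees have the same codimension and level, then suitable positive multiples of them are related by a unit.

We identify real linear forms on $\Z^\cP$ with polynomials $Q(w)=\sum_{j\in\cP}q_jw^j$. These are even and have no constant term. The value of $Q$ on the level of $x$ is $\sum n_wQ(w)$.

\begin{lem}\label{cone}
Suppose that no nonzero linear form is nonnegative on a submonoid of $\Z^\cP$. Then every vector of $\Z^\cP$ has a positive multiple in this submonoid.
\end{lem}

\begin{proof}
The convex cone spanned by the submonoid lies in no half-space, so it is the whole space. A rational vector in it is a nonnegative combination of linearly independent elements of the submonoid, and the coefficients are then rational.
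\end{proof}

\begin{thm}\label{criterion}
The following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item The local cohomology theorem holds for $R$ and every compact Lie group.
\item The completion theorem holds for $R$ and some compact Lie group of positive dimension.
\item For some $k>0$, the class $z^k$ is in the image of $R_\T^{2k}\to H^{2k}(B\T;\Lambda)$.
\end{enumerate}
\end{thm}

\begin{rem}\label{local}
For (iii) it suffices to find, for each maximal ideal $\fm\subset\Lambda$, some $x\in R_\T^{2k}$ with $k>0$ and $\langle x\rangle\notin\fm$. Indeed, finitely many of these characteristic numbers generate the unit ideal, and we can take a linear combination of suitable powers of the classes.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{criterion}]
Clearly (i) implies (ii).

Suppose that (iii) fails. By Remark~\ref{local}, $J_\T$ maps to zero in $H^*(B\T;F)$ for some residue field $F=\Lambda/\fm$. Given a group $G$ containing $\T$, let $M$ be the $R$-module coinduced from $\map(E\T_+,HF)[1/z]$. Every element of $J_G$ acts by zero on $M$, so $M\simeq M^\wedge_\cX$ for all finite $\cX\subset J_G$. The module $M$ is nonzero, but it is nonequivariantly contractible, so $\map(EG_+,M)\simeq0$. Thus (ii) fails.

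Now assume (iii). Call a complex virtual representation $\alpha$ of a group $K$, of dimension zero, \emph{good} if $\pi^K_{D\alpha}R$ contains a class with underlying class $1$ for some $D\geq1$. Sums and pullbacks of good representations are good. We claim that every $\alpha$ of dimension zero is good.

\emph{The circle and tori.} The cofibre sequence $\T_+\to S^0\to S^L$ shows that a class with underlying class zero is divisible by $a_L$. The underlying spectrum of $R$ is connective, so a lift of $z^k$ has the form $a_L^ks$ with $s\in\pi^\T_{k(L-1)}R$ and $\langle s\rangle=1$. Hence $L-1$ is good.

For a maximal ideal $\fm$, consider the monoid of levels of classes of codimension zero whose characteristic number is not in $\fm$. Suppose that $Q$ is nonnegative on it. The pullbacks of $s$ along power maps give $Q(w)\leq0$ for all $w\geq1$. The classes $y_w$ give $Q(w)\geq Q(1)$ for $w\notin\fm$. So $Q$ is bounded on an unbounded set, and $Q=0$.

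By Lemma~\ref{cone}, the monoid contains a positive multiple of $(1,\dots,1)$. After taking a power and multiplying by a unit, we obtain a class in some $\pi^\T_{D(1-L)}R$ with characteristic number outside $\fm$. Combining these classes as in Remark~\ref{local} shows that $1-L$ is good. Pulling back along characters proves the claim for tori.

\emph{General groups.} Let $\alpha$ be a complex virtual representation of $G$ of dimension zero. By the case of tori and (B2), there is a $T$-cycle $S^{D\alpha}\to X^\xi$ whose underlying class is a unit of $\Lambda$. Its norm is a stable $N$-map
\[
S^{\Ind_T^ND\alpha}\to Y^{\Ind\xi},\qquad Y=\map_T(N,X).
\]
On Borel constructions, $\Ind\xi$ is the direct image of the pullback of $\xi$ along the finite covering $Y_{hT}\to Y_{hN}$. Direct image is the transfer in $KO$-theory \cite{KP}. So the transfer in $b$-cohomology gives $\Ind\xi$ a $B$-structure, which nonequivariantly is the product structure. We obtain an $N$-cycle whose underlying class is again a unit.

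The virtual representation $\Ind_T^N\alpha-|W|\alpha$ restricts to zero on $T$, so a multiple of it carries a unit. Therefore $\alpha|_N$ is good. Since $\tr_N^G$ preserves underlying classes, $\alpha$ is good. This proves the claim.

Finally, take a sufficiently large set $\{x_i\in\pi^G_{\alpha_i}R\}$ from Theorem~\ref{graded}, and put $\bar\alpha_i=\alpha_i-\dim\alpha_i$. For a suitable $D$, choose $u_i\in\pi^G_{-D\bar\alpha_i}R$ and $u_i'\in\pi^G_{D\bar\alpha_i}R$ with underlying class $1$. The elements
\[
x_i^Du_i\qquad\text{and}\qquad1-u_iu_i'
\]
lie in $J_G$. The ideal which they generate in $\pi^G_\star R$ contains every $x_i^D$. So they form a sufficiently large set, and (i) follows from Lemma~\ref{large}.
\end{proof}

\section{Rigidity}\label{rigidity}

In this section $B$ is admissible, $w_2=0$ and $p_1$ is torsion. We write $\sigma(x)=\sigma(x;\Omega)$ for the Weierstrass sigma function of a lattice $\Omega\subset\C$.

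\begin{constr}\label{witten}
Let $g\in\MB^{2k}_\T$, $k\in\Z$, be represented by a cycle $S^{-2k}\to X^\xi$. Its geometric fixed points and the Thom isomorphism give a rational homology class $[Y]$ on each component $Y$ of $X^\T$. The degree of $[Y]$ is $-2k-\operatorname{rank}(\xi^\T|_Y)$. Write $x+wz$ for the formal roots of $\xi|_Y$, each counted with a sign because $\xi$ is virtual, and put
\[
\phi_g(z;\Omega)=\sum_Y\Big\langle\prod_{w=0}\Big(\frac{\sigma(x)}x\Big)^{\pm1}\prod_{w\neq0}\sigma(x+wz)^{\pm1},\,[Y]\Big\rangle.
\]
This is a meromorphic function of $z\in\C$ with poles contained in $\Q\Omega$. Counting degrees gives $\phi_g(\lambda z;\lambda\Omega)=\lambda^k\phi_g(z;\Omega)$.

By the localization theorem, its expansion at $z=0$ is obtained by multiplying the Borel Thom class of $\xi$ by the multiplicative class of $\sigma(x)/x$, and pulling back along the cycle. So this expansion is a power series whose constant term depends only on the underlying class of $g$. If $k\geq0$, it equals $\langle g\rangle z^k$ modulo $z^{k+1}$.
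\end{constr}

\begin{prop}\label{rigid}
The function $\phi_g$ is independent of $z$. In particular, $\langle g\rangle=0$ if $k>0$, and $\phi_g=0$ if $g\in J_\T$.
\end{prop}

\begin{proof}
We may pull back along the squaring map of $\T$, which replaces $z$ by $2z$. Then all weights $w$ are even. Since $\xi$ is nonequivariantly spin, it is now a difference of equivariantly spin bundles of even rank.

The rational vanishing of $p_1$ on $X_{h\T}$ says that $\sum\pm(x+wz)^2=0$ on each $Y$. That is,
\begin{equation}\label{pone}
\sum\pm x^2=0,\qquad\sum\pm wx=0,\qquad\sum\pm w^2=0.
\end{equation}
For $\omega\in\Omega$ and even $w$, we have $\sigma(u+w\omega)=e^{w\eta(\omega)(u+w\omega/2)}\sigma(u)$, where $\eta$ is the quasi-period map. By \eqref{pone} the exponential factors cancel, so $\phi_g$ is $\Omega$-periodic.

It remains to exclude poles. A point $z_0\in\Q\Omega$ is a rational multiple of a primitive vector of $\Omega$. By homogeneity we may therefore assume that $\Omega=2\pi i(\Z+\tau\Z)$ and $z_0\in2\pi i\Q$. Put $q=e^{2\pi i\tau}$. Up to a factor $e^{Cx^2}$, which cancels by \eqref{pone}, the function $\sigma(x)$ equals
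\[
(e^{x/2}-e^{-x/2})\prod_{m\geq1}\frac{(1-q^me^x)(1-q^me^{-x})}{(1-q^m)^2}.
\]
Multiply the equivariant Atiyah--Bott--Shapiro Thom class of $\xi$ by $\bigotimes_m\lambda_{-q^m}(\xi\otimes\C)$, and pull back along the cycle. The result lies in $R(\T)[[q]]$, and its Chern character is $\pm\phi_g$. So every coefficient of the $q$-expansion of $\phi_g$ is a Laurent polynomial in $e^z$.

The factors of the infinite product do not vanish when $x$ is imaginary and $|q|<1$. Thus the coefficients of the principal part of $\phi_g$ at $z_0$ are holomorphic functions of $q$ on the unit disc. We have just seen that their Taylor series vanish. So $\phi_g$ is an entire elliptic function, and is constant.
\end{proof}

\section{The Main Results}\label{final}

\subsection{Classes of negative level}
Euler classes have positive level. To reach an integer degree we must cancel this level, and we do so with manifolds whose tangent bundle is stably a representation.

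\begin{constr}\label{cycle}
Let $M$ be a closed $\T$-manifold with $TM$ stably isomorphic, as a real bundle, to a complex representation $U$. Let $E$ be a complex $\T$-bundle on $M$, and let $E_0$ be a representation of the same rank with $o(E-E_0)=0$. The Pontryagin--Thom map, the zero section and (B1) give a class
\[
[M,E]\colon S^U\to M^{U-TM}\to M^{U-TM+E}\to S^{E_0}\wedge\MB_\T
\]
in $\pi^\T_{U-E_0}\MB$. Up to sign, its image in Borel cohomology is the equivariant integral $\int_Me(E)$.
\end{constr}

\begin{prop}\label{sphere}
Suppose that $w_2\neq0$, and let $Q$ have positive leading coefficient. Then $Q$ is negative on the level of some class with characteristic number $\pm1$.
\end{prop}

\begin{proof}
Take $M=\mathbb P(L^w\oplus L^{-w})\cong S^{L^{2w}}$, with $U=L^{2w}$, $E=\mathcal O(1)$ and $E_0=L^w$. Then $\int_Me(E)=1$, and the value of $Q$ on the level is $Q(w)-Q(2w)$. This is negative for large $w$. We must show that the obstruction vanishes for arbitrarily large $w$.

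The bundle $E-E_0$ is trivial at the base point, so its obstruction is a class $o_w\in\tilde c^0(Z_w)$, where $Z_w$ is the Thom space of $L^{2w}$ over $B\T$. The $v$-th power map of $\T$ induces maps $Z_{vw}\to Z_w$. They take $o_w$ to $o_{vw}$, and act on $H^{2+2i}$ by $v^i$.

On $M$ we have $c_1(E)^2=w^2z^2$, so $o_1$ is torsion by (B3). Since $B$ is simply connected and $w_2\neq0$, the map $\pi_2B\to\pi_2BO$ is onto. So $o_1$ vanishes on the bottom cell, and comes from a class on $Z_1/S^2$. That class is also torsion, as $Z_1\to Z_1/S^2$ is injective on rational cohomology. It is therefore the Bockstein of a class with coefficients in $c/m$, for some $m$.

The homotopy of $c/m$ is finite; let $v\geq2$ annihilate it. Each map $Z_{vw}/S^2\to Z_w/S^2$ is zero on cohomology with coefficients in $\pi_*(c/m)$, so it raises Atiyah--Hirzebruch filtration. Hence $o_w=0$ whenever $w$ is a high power of $v$.
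\end{proof}

\begin{prop}\label{flag}
Suppose that $p_1$ is not torsion, and let $Q$ have positive leading coefficient. Then $Q$ is negative on the level of some class with nonzero characteristic number.
\end{prop}

\begin{proof}
Since $2\notin\cP$, the degree $j$ of $Q$ is at least $4$. Put $r=2^{n+1}$. Prouhet's polynomial $\pi(t)=\prod_{i=0}^n(1-t^{2^i})$ has degree $r-1$, constant term $1$ and coefficients $\pm1$. For $1\leq i\leq r$, define
\[
m_i(t)=\sum_{s=1}^{2r}t^s-t^i\pi(t)=\sum_{s=1}^{2r}m_{i,s}t^s,\qquad
\theta_i(x)=\prod_{s=1}^{2r}(x+s)^{m_{i,s}}.
\]
The $m_{i,s}$ are nonnegative, with $m_{i,s}=1$ for $s<i$ and $m_{i,i}=0$. Thus $\theta_i$ vanishes at $-1,\dots,-(i-1)$ but not at $-i$. So the $\theta_i$ are linearly independent, and $\det(\theta_i(w_l))$ is a nonzero polynomial in $w_1,\dots,w_r$.

For distinct integers $w_l$, let $M$ be the manifold of complete flags in $V=\bigoplus_lL^{w_l}$, with tautological line bundles $\mathcal L_1,\dots,\mathcal L_r$. We have $TM\oplus\mathbb R^r\cong\mathfrak u(V)$, so we may take $U=\bigoplus_{l<l'}L^{w_l-w_{l'}}$. Put
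\[
E=\bigoplus_i\mathcal L_i\otimes m_i(L),\qquad E_0=V\otimes\bigoplus_{s=1}^{2r}L^s.
\]
Since $\bigoplus\mathcal L_i\cong V$, the difference $E-E_0$ is divisible by $\pi(L)$, and hence by $(1-L)^{n+1}$. It is therefore trivial on the $2n$-skeleton of $M_{h\T}$, and $o(E-E_0)=0$.

By the localization formula, the characteristic number of $[M,E]$ is
\[
\pm\det(\theta_i(w_l))\Big/\prod_{l<l'}(w_l-w_{l'}).
\]
The value of $Q$ on its level is
\[
\sum_{l,s}Q(w_l+s)-\sum_{l<l'}Q(w_l-w_{l'}).
\]
The leading form of this polynomial in the $w_l$ is a positive multiple of
\[
2r\sum_lw_l^j-\sum_{l<l'}(w_l-w_{l'})^j.
\]
When half of the $w_l$ equal $1$ and half equal $-1$, this is $r^2(2-2^{j-2})$, which is negative because $j\geq4$. Hence $Q$ is negative on the level for all large integer vectors in an open cone. These vectors are Zariski dense, so one of them has nonzero determinant.
\end{proof}

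\begin{proof}[Proof of Theorem~\ref{main}]
Part (3) follows from Theorem~\ref{graded}. Part (1) follows from Proposition~\ref{rigid} and Theorem~\ref{criterion}.

For (2), let $\Lambda=\Z$ if $w_2\neq0$ or $\cP$ is empty, and let $\Lambda=\Q$ otherwise. Fix a maximal ideal $\fm\subset\Lambda$. Consider the monoid of levels of classes of nonnegative codimension whose characteristic number is not in $\fm$. If $Q\neq0$ is nonnegative on it, then the classes $a_{L^w}$ with $w\notin\fm$ show that $Q$ has positive leading coefficient. This contradicts Proposition~\ref{sphere} or Proposition~\ref{flag}.

By Lemma~\ref{cone}, there is a class $x$ of level $-D(1,\dots,1)$, with $D\geq1$ and $\langle x\rangle\notin\fm$. Then $a_L^Dx$ has level zero and positive codimension. A power of it, multiplied by a unit, is an integer-graded class as required in Remark~\ref{local}. So condition (iii) of Theorem~\ref{criterion} holds over $\Lambda$. If $\Lambda=\Q$, clearing denominators shows that it holds over some $\Z[1/d]$.
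\end{proof}

\subsection{The defect for string bordism}

\begin{proof}[Proof of Theorem~\ref{cubic}]
Put $A=\Phi^\T_*\mathbf{MSO}\otimes\Q$ and $A'=\Phi^\T_*\MS\otimes\Q$, and let $\bar A=A'/(J_\T)$.

\emph{Step 1: generators.} By the Thom isomorphism, $A$ and $A'$ are the rational homology rings of the fixed spaces $(B_\T)^\T$ for $B=BSO$ and $B=BString$. Each is the group ring of $\pi_0$ tensored with the symmetric algebra on the higher rational homotopy groups. For $BSO$, the fixed space is the weak product $BSO\times\prod_{w\geq1}(\Z\times BU)$.

For $w\in\Z$, let $f_w(x)\in A[[x]]$ be the geometric fixed points of the Euler class of $L^w\otimes\mathcal O(1)$ over $\C P^\infty$, where $x$ is the generator of ordinary cohomology. Then $f_{-w}(-x)=-f_w(x)$ and $f_0(x)=x+\mu x^3+\cdots$. The ring $A$ is freely generated by the coefficients of $x^3,x^5,\dots$ in $f_0$ and all coefficients of $f_w$ for $w\geq1$, with the $f_w(0)$ inverted.

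A string structure on an oriented bundle over $B\T$ exists exactly when $p_1=0$, and it is then unique. On higher rational homotopy groups, passing to $BString$ takes the kernels of the surjections $p_1\colon\pi_i\otimes\Q\to H^{4-i}(B\T;\Q)$. We have $p_1(L^w\otimes\mathcal O(1))=w^2z^2+2wzx+x^2$. It follows that $A'$ is the subring of $A$ generated by the coefficients of the normalized series
\[
\tilde f_w(x)=f_w(x)\,f_1(0)^{-w^2}\exp\Big(-\frac{f_1'(0)}{f_1(0)}\,wx-\mu x^2\Big),
\]
together with the inverses of $\tilde f_w(0)$ for $w\neq0$. Note that $\tilde f_0=x+O(x^5)$ and $\tilde f_1=1+O(x^2)$. We write $f(u)=\tilde f_w(x)$ for a pair $u=(w,x)$, and we add pairs componentwise.

\emph{Step 2: complex points.} Let $\Omega$ be a lattice and let $z_0\in\C\setminus\Q\Omega$. The assignment $f_w(x)\mapsto\sigma(x+wz_0)$ defines a homomorphism $A\to\C$, which takes $\Phi^\T g$ to $\phi_g(z_0;\Omega)$. By Proposition~\ref{rigid} it induces a homomorphism $\bar A\to\C$.

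\emph{Step 3: relations.} For four pairs $u_i=(w_i,x_i)$, put
\[
e_1=f(u_1+u_2)f(u_1-u_2)f(u_3+u_4)f(u_3-u_4).
\]
Define $e_2$ and $e_3$ by cyclically permuting $u_1,u_2,u_3$. We write $e_i^{\mathbf w}$ to show the dependence on $\mathbf w=(w_1,\dots,w_4)$. We claim that Weierstrass' identity
\begin{equation}\label{three}
e_1+e_2+e_3=0
\end{equation}
holds in $\bar A[[x_1,\dots,x_4]]$ for all $\mathbf w$.

Let $\T^4$ act on the Cayley plane $F_4/Spin(9)$ through a double cover of the maximal torus, chosen so that the short roots are $\pm u_i\pm u_l$. There are three fixed points. The tangent representation $V_i$ at the $i$-th point has as weights the eight linear forms occurring in the two products $e_l$ with $l\neq i$.

The Cayley plane is $7$-connected, so its tangent bundle minus $V_i$ has a string structure. Its fundamental class thus lies in $\pi^{\T^4}_{V_i}\MS$. Multiplying it by $a_{V_i}$ gives a class $\varepsilon_i\in\MS^0_{\T^4}$.

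Pull $\varepsilon_i$ back along the map $\T\times\T^4\to\T^4$ given by $(t,h)\mapsto t^{\mathbf w}h$, and take the Borel construction for the second factor. Rationally, on finite skeleta of $B\T^4$, we obtain a power series in $x_1,\dots,x_4$ with coefficients in $\MS^*_\T\otimes\Q$. The underlying classes of these coefficients do not depend on $\mathbf w$. So the image $\bar\varepsilon_i$ of the series in $\bar A[[x_1,\dots,x_4]]$ does not depend on $\mathbf w$.

The Euler classes of nontrivial characters of $\T^4$ map to nonzero elements of the domain $A[[x_1,\dots,x_4]]$. The localization formula in $\mathbf{MSO}$ therefore gives $\varepsilon_ie_i=\pm e_1\pm e_2\pm e_3$ there. The normalization of Step 1 does not affect this, since it multiplies the three products by the same unit. The signs agree, because the integral of $1$ vanishes in ordinary equivariant cohomology, and the only linear relation among $(x_1^2-x_2^2)(x_3^2-x_4^2)$ and its cyclic permutations is that their sum is zero.

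After adjusting the sign of $\varepsilon_i$, we have $\bar\varepsilon_ie_i^{\mathbf w}=e_1^{\mathbf w}+e_2^{\mathbf w}+e_3^{\mathbf w}$ for all $i$ and $\mathbf w$. Hence
\[
\bar\varepsilon_1\,\big(e_1^{\mathbf w}e_2^{\mathbf 0}-e_2^{\mathbf w}e_1^{\mathbf 0}\big)=0.
\]
Take $\mathbf w=(1,2,3,4)$, so that the $e_i^{\mathbf w}$ are units. In the lowest homogeneous part of the second factor, $x_1^2x_2^2$ has a unit coefficient. This factor is therefore not a zero divisor. So $\bar\varepsilon_1=0$, which proves \eqref{three}.

\emph{Step 4: solving the relations.} We work over $\bar A$. For $w\neq0$, put $\wp(u)=\wp_w(x)=-(\tilde f_w'/\tilde f_w)'(x)$. If $v=(0,y)$, then
\[
\frac{f(u+v)f(u-v)}{f(u)^2}=1-\wp(u)y^2+\tfrac1{12}\big(6\wp(u)^2-\wp''(u)\big)y^4+\cdots.
\]
In \eqref{three}, take $w_1,w_2\neq0$, $u_3=v$ and $u_4=0$. The coefficient of $y^4$ shows that $6\wp^2-\wp''$ is a constant, which we call $g_2/2$. The coefficient of $y^2$ gives
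\[
f(u_1+u_2)f(u_1-u_2)=f(u_1)^2f(u_2)^2\big(\wp(u_2)-\wp(u_1)\big).
\]
Put $X=\wp_1(0)$ and $Y=\wp_1'(0)$. Differentiating at $u_1=u_2=(1,x)$, respectively taking $u_2=(1,0)$, we obtain
\[
\tilde f_2(2x)=-\wp_1'(x)\tilde f_1(x)^4,\qquad
\tilde f_{w+1}\tilde f_{w-1}=\tilde f_w^{\,2}\,(X-\wp_w)\quad(w\geq1).
\]

The differential equation and the normalization express the coefficients of $\tilde f_1$ as polynomials in $g_2,X,Y$. The two formulas then determine $\tilde f_2$, $\tilde f_0$, and successively all $\tilde f_w$ with $w\geq3$. The only denominators are the constant terms of earlier series.

The homomorphisms of Step 2 send $(g_2,X,Y)$ to $(g_2(\Omega),\wp(z_0;\Omega),\wp'(z_0;\Omega))$, and these points are Zariski dense in $\C^3$. They send $\tilde f_w(0)$ to $\sigma(wz_0)/\sigma(z_0)^{w^2}$, which is the value of $\psi_w$. By induction on $w$, the expression obtained for the unit $\tilde f_w(0)$ is therefore $\psi_w$. So we have a homomorphism
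\[
\Q[g_2,X,Y][\psi_2^{-1},\psi_3^{-1},\dots]\to\bar A.
\]
It is surjective by Step 1, and it is injective by the same density.
\end{proof}

\end{document}
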